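\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Cart}{\mathrm{Cart}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Unf}{\mathrm{Unf}}
\newcommand{\Fam}{\mathrm{Fam}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Tw}{\mathrm{Tw}}
\DeclareMathOperator{\colim}{colim}

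\begin{document}

\title{Colimits of spans and Van Kampen colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heindel and Soboci\'nski showed that, given pullbacks and enough colimits, a cocone is Van Kampen precisely when it induces a bicolimit in the bicategory of spans. We characterise all bicolimits in that bicategory, for arbitrary diagrams of spans and arbitrary weights, assuming only pullbacks. If there is a terminal object, each of them is the Van Kampen colimit of one ordinary diagram, the terminal unfolding of the given diagram of spans. It follows that spans in a Grothendieck topos admit all filtered bicolimits. The same construction shows that a presentable $\infty$-category is an $\infty$-topos if and only if its $\infty$-category of spans is cocomplete.
\end{abstract}

\maketitle

\section*{Introduction}

Some colimits have the property that an object over the colimit is the same thing as a compatible family of objects over its pieces. Coproducts in extensive categories~\cite{CLW} are of this kind, and so are pushouts along monomorphisms in adhesive categories~\cite{LS}. Such colimits are called \emph{Van Kampen}~\cite{CG}. In higher category theory the property is known as descent, and it holds for all colimits in an $\infty$-topos~\cite{HTT}.

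Heindel and Soboci\'nski~\cite[Theorem~6.3]{HS} explained the property by means of the embedding $\Gamma\colon\C\to\Span(\C)$ of a category with pullbacks into its bicategory of spans. They consider a diagram $F$ such that every diagram with a cartesian transformation to $F$ has a colimit. They prove that a cocone $\kappa$ under $F$ is Van Kampen if and only if $\Gamma\kappa$ is a bicolimit.

Their theorem concerns a small part of $\Span(\C)$: the diagram and the cocone both come from $\C$, and the bicolimit is conical. It leaves open whether $\Gamma F$ can have a bicolimit of some other form. It also says nothing about diagrams of proper spans, or about weighted bicolimits.

Our central theorem settles these questions. To a weighted diagram of spans we associate a category of ordinary diagrams in $\C$, its \emph{unfoldings}. Suppose that $\C$ has a terminal object, or that the unfoldings have colimits. Then \emph{the bicolimit exists if and only if there is a terminal unfolding, it has a Van Kampen colimit, and it is tight; the bicolimit is then that colimit} (Theorem~\ref{thm:main}). Tightness is a condition on non-conical weights and is vacuous otherwise. Thus $\Span(\C)$ has no bicolimits other than Van Kampen ones. With pullbacks alone this statement is false (Proposition~\ref{prop:cyclic}), and Theorem~\ref{thm:general} gives the exact criterion in that generality.

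The description also produces new colimits. Every small filtered diagram of spans in a Grothendieck topos has a bicolimit (Corollary~\ref{cor:topos}). In an $\infty$-topos there is no obstruction at all: its $\infty$-category of spans has all small colimits and limits. Conversely, $\infty$-toposes are the only presentable $\infty$-categories with this property (Theorem~\ref{thm:infty}).

\medskip
\noindent\emph{Structure of the paper.}
Section~\ref{sec:spans} fixes notation for spans and weighted bicolimits, and Section~\ref{sec:vk} recalls the Van Kampen condition. Section~\ref{sec:unf} introduces unfoldings and proves the two lemmas that translate between $\Span(\C)$ and $\C$. The main theorem, its consequences and the counterexample are in Section~\ref{sec:main}. Section~\ref{sec:infty} treats $\infty$-categories, and Section~\ref{sec:concl} discusses earlier work.

\section{Spans and weighted bicolimits}\label{sec:spans}

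Until Section~\ref{sec:infty}, $\C$ is a category with chosen pullbacks. The bicategory $\Span(\C)$~\cite{Benabou} has the objects of $\C$. An arrow $(l,r)\colon X\rightharpoonup Y$ is a span $X\xleftarrow{l}S\xrightarrow{r}Y$, whose \emph{carrier} is $S$. A 2-cell is a map of carriers commuting with both legs, and composition is by pullback. The embedding $\Gamma$ sends $f$ to $(\id,f)$. Exchanging the two legs identifies $\Span(\C)$ with its opposite, so each result about bicolimits has a counterpart for bilimits.

A \emph{weighted diagram} $(W,M)$ consists of a small 2-category $\mathcal J$, a 2-functor $W\colon\mathcal J^{\op}\to\Cat$ and a homomorphism $M\colon\mathcal J\to\Span(\C)$. By coherence, nothing is gained by allowing $\mathcal J$ to be a bicategory or $W$ a pseudofunctor. For $u\colon i\to j$, $\theta\colon u\Rightarrow u'$ and $w\in W_j$ we write $wu\in W_i$ and $w\theta\colon wu\to wu'$ for the action of $W$. We write $M(u)$ as
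\[
M_i\xleftarrow{\;l_u\;}M_u\xrightarrow{\;r_u\;}M_j .
\]
The rest of the structure of $M$ consists of maps of carriers $M_\theta\colon M_u\to M_{u'}$ and isomorphisms
\[
\varepsilon_j\colon M_j\to M_{\id_j},\qquad \mu_{u,v}\colon M_u\times_{M_j}M_v\to M_{vu}.
\]

\begin{defi}[Weighted bicolimits~\cite{Kelly}]
A \emph{cylinder} with vertex $Y$ is a pseudonatural transformation $\lambda\colon W\to\Span(\C)(M-,Y)$. It consists of functors $\lambda_j\colon W_j\to\Span(\C)(M_j,Y)$ and invertible 2-cells
\[
\lambda_{u,w}\colon\lambda_i(wu)\to\lambda_j(w)\circ M(u)
\]
that are natural in $w$ and compatible with $\varepsilon$, $\mu$ and the $M_\theta$. Cylinders with vertex $Y$ and modifications form a category $\Cyl(Y)$. A cylinder $\lambda$ with vertex $A$ is a \emph{bicolimit} if, for every $Y$, composition with $\lambda$ is an equivalence
\[
P_Y\colon\Span(\C)(A,Y)\to\Cyl(Y).
\]
\end{defi}

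The diagram is \emph{conical} if $\mathcal J$ is an ordinary category $\J$ and $W$ is constant at the terminal category. Cylinders are then the pseudo-cocones of~\cite{HS}.

\section{Van Kampen colimits}\label{sec:vk}

A natural transformation is \emph{cartesian} if its naturality squares are pullbacks. For $F\colon\J\to\C$, let $\Cart(F)$ be the full subcategory of $[\J,\C]/F$ on the cartesian transformations. We usually name an object of $\Cart(F)$ by its domain. Given a cocone $\kappa\colon F\to\Delta A$ and an arrow $h\colon H\to A$, form the pullback
\[
\xymatrix@R=18pt{
\kappa^*h\ar[r]^{\kappa_h}\ar[d]&\Delta H\ar[d]^{\Delta h}\\
F\ar[r]_{\kappa}&\Delta A .}
\]
This defines a functor $\kappa^*\colon\C/A\to\Cart(F)$.

\begin{defi}
As in~\cite{HS}, $\kappa$ is a \emph{Van Kampen cocone} if $\kappa^*$ is an equivalence. It is a \emph{Van Kampen colimit} if, in addition, every $\kappa_h$ is a colimit.
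\end{defi}

The two notions differ in general. For example, every object of a groupoid is a Van Kampen cocone under the empty diagram. They agree under either of the usual hypotheses.

\begin{lem}\label{lem:vk}
If $\C$ has a terminal object, or if every object of $\Cart(F)$ has a colimit, then every Van Kampen cocone $\kappa\colon F\to\Delta A$ is a Van Kampen colimit.
\end{lem}
\begin{proof}
In the first case $\C$ has finite products. Cocones $\kappa^*h\to\Delta Y$ correspond to arrows $\kappa^*h\to F\times Y=\kappa^*(A\times Y)$ over $F$. These correspond to arrows $H\to A\times Y$ over $A$, and hence to arrows $H\to Y$. In the second case $\colim$ is left adjoint to the equivalence $\kappa^*$, so the counit $\colim\kappa^*h\to H$ is invertible.
\end{proof}

\begin{exa}\label{exa:vk}
\begin{enumerate}[(i)]
\item For $F\colon\J\to\Set$, an object of $\Cart(F)$ is a set-valued functor on the category of elements of $F$ that inverts all arrows. The colimit of $F$ is the set of components of that category. So it is Van Kampen if and only if each component is simply connected.
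\item Filtered colimits in a Grothendieck topos are Van Kampen. They are stable under pullback, so the counit of $\colim\dashv\kappa^*$ is invertible. For $E\in\Cart(F)$, take the colimit of the isomorphisms $E_i\cong F_i\times_{F_j}E_j$ over the filtered category $i/\J$, which is final in $\J$. This gives $E_i\cong F_i\times_{\colim F}\colim E$, so the unit is invertible too.
\end{enumerate}
\end{exa}

\section{Unfoldings}\label{sec:unf}

Fix a weighted diagram $(W,M)$. The carriers of a cylinder form an ordinary diagram in $\C$, whose shape is the following category $\I$. Its objects are the pairs $(j,w)$ with $w\in W_j$. An arrow $(i,x)\to(j,w)$ is represented by a pair $(u\colon i\to j,\ \omega\colon x\to wu)$. Composition is given by $(v,\omega')(u,\omega)=(vu,\ \omega'u\circ\omega)$, and we identify $(u,\omega)$ with $(u',\ w\theta\circ\omega)$ for each $\theta\colon u\Rightarrow u'$. The arrows $(u,\id)\colon(i,wu)\to(j,w)$ are called \emph{marked}. In the conical case $\I=\J$ and every arrow is marked.

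A functor $E\colon\I\to\C$ thus amounts to functors $E_j\colon W_j\to\C$, $w\mapsto E_{j,w}$, together with arrows $E_{u,w}\colon E_{i,wu}\to E_{j,w}$ that are natural in $w$ and satisfy
\begin{equation}\label{eq:functor}
E_{\id,w}=\id,\qquad E_{vu,w}=E_{v,w}\,E_{u,wv},\qquad E_{u',w}\,E_i(w\theta)=E_{u,w}.
\end{equation}

\begin{defi}[Unfoldings]
An \emph{unfolding} of $(W,M)$ is a functor $E\colon\I\to\C$ with arrows $\varphi_{j,w}\colon E_{j,w}\to M_j$ and $\sigma_{u,w}\colon E_{i,wu}\to M_u$ such that:
\begin{enumerate}[(U1)]
\item the following diagram commutes and its square is a pullback;
\[
\xymatrix@R=20pt@C=32pt{
&E_{i,wu}\ar[dl]_{\varphi_{i,wu}}\ar[d]^{\sigma_{u,w}}\ar[r]^{E_{u,w}}&E_{j,w}\ar[d]^{\varphi_{j,w}}\\
M_i&M_u\ar[l]^{l_u}\ar[r]_{r_u}&M_j}
\]
\item $\varphi_{j,w}$ and $\sigma_{u,w}$ are natural in $w$;
\item $\sigma_{\id_j,w}=\varepsilon_j\varphi_{j,w}$, $\quad\sigma_{vu,w}=\mu_{u,v}\langle\sigma_{u,wv},\ \sigma_{v,w}E_{u,wv}\rangle$, \ and

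\noindent $\sigma_{u',w}\,E_i(w\theta)=M_\theta\,\sigma_{u,w}$.
\end{enumerate}
A morphism of unfoldings is a natural transformation that commutes with $\varphi$ and $\sigma$. We write $\Unf$ for the resulting category.
\end{defi}

\begin{exa}\label{exa:unf}
\begin{enumerate}[(i)]
\item For the conical diagram $\Gamma F$ we have $l_u=\id$, so $\sigma_u=\varphi_i$. Hence $\Unf\cong\Cart(F)$, and $F$ itself is the terminal unfolding.
\item A directed graph $V\leftarrow S\to V$ is a span of sets. It generates a conical diagram on the monoid $\mathbb N$, in which $M_n$ is the set of paths of length $n$. An unfolding is a set $E$ over $V$ with a bijection $E\cong S\times_VE$ over $V$. Iterating this bijection assigns an infinite path to each element of $E$. The terminal unfolding is therefore the set of infinite paths, on which $\mathbb N$ acts by the shift.
\end{enumerate}
\end{exa}

The first lemma extends the description of pseudo-cocones in~\cite[Proposition~5.3]{HS} to all weighted diagrams.

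\begin{lem}\label{lem:cyl}
The category $\Cyl(Y)$ is isomorphic to the category of pairs $(E,e)$, where $E$ is an unfolding and $e\colon E\to\Delta Y$ is a cocone. An arrow $(E',e')\to(E,e)$ is a morphism $\tau\colon E'\to E$ of unfoldings with $e\tau=e'$.

The composite of a cylinder $(K,\kappa)$ with a span $(h,f)\colon A\rightharpoonup Y$ is $(\kappa^*h,\ \Delta f\circ\kappa_h)$, where $\kappa^*h$ inherits $\varphi$ and $\sigma$ along its projection to $K$.
\end{lem}
\begin{proof}
A functor $\lambda_j$ is a functor $E_j\colon W_j\to\C$ with natural legs $\varphi_{j,w}$ to $M_j$ and $e_{j,w}$ to $Y$. The carrier of $\lambda_j(w)\circ M(u)$ is $M_u\times_{M_j}E_{j,w}$. So $\lambda_{u,w}$ is given by a pair $\langle\sigma_{u,w},E_{u,w}\rangle$ for which the square in (U1) commutes. It respects left legs if and only if the triangle in (U1) commutes. It respects right legs if and only if $e_{j,w}E_{u,w}=e_{i,wu}$. It is invertible if and only if the square is a pullback.

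Naturality in $w$ and the three compatibility axioms are equations between arrows into pullbacks of this form, so each has two components. The components in $M$ are the naturality of $\sigma_{u,w}$ and the equations (U3). The components in $E$ are the naturality of $E_{u,w}$ and the equations~\eqref{eq:functor}. Thus a cylinder is exactly a pair $(E,e)$.

A modification is a family $\tau_{j,w}$, natural in $w$, that commutes with $\varphi$, $e$ and the $\lambda_{u,w}$. The two components of the last condition say that it commutes with the $\sigma_{u,w}$ and the $E_{u,w}$. The final claim holds because composing with $(h,f)$ replaces each carrier $K_{j,w}$ by $K_{j,w}\times_AH$.
\end{proof}

\begin{defi}
A transformation of functors $\I\to\C$ is \emph{marked-cartesian} if its naturality squares at marked arrows are pullbacks. A functor $K\colon\I\to\C$ is \emph{tight} if every marked-cartesian transformation into $K$ is cartesian.
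\end{defi}

In the conical case every functor is tight.

\begin{lem}\label{lem:slice}
For an unfolding $K$, the slice $\Unf/K$ is isomorphic to the full subcategory of $[\I,\C]/K$ on the marked-cartesian transformations. Consequently, for a cocone $\kappa\colon K\to\Delta A$, the functor $\kappa^*\colon\C/A\to\Unf/K$ is an equivalence if and only if $K$ is tight and $\kappa$ is a Van Kampen cocone.
\end{lem}
\begin{proof}
Let $\tau\colon E\to K$ be a natural transformation. The only structure on $E$ that can make $\tau$ a morphism of unfoldings is $(\varphi\tau,\sigma\tau)$. By naturality of $\tau$, it satisfies all the equations in (U1)--(U3). The square of (U1) for $E$ is the naturality square of $\tau$ at $(u,\id)$ pasted onto the square of (U1) for $K$. The latter is a pullback, so $E$ is an unfolding if and only if $\tau$ is marked-cartesian. Arrows over $K$ automatically preserve this structure.

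The second claim follows because $\kappa^*$ factors through the full replete subcategory $\Cart(K)$ of $\Unf/K$.
\end{proof}

\section{Span bicolimits as Van Kampen colimits}\label{sec:main}

We begin with a characterisation that needs no hypothesis beyond pullbacks. Suppose that $K$ is a tight unfolding and that $\kappa\colon K\to\Delta A$ is a Van Kampen cocone. By Lemma~\ref{lem:slice}, every morphism of unfoldings $\tau\colon E\to K$ is a pullback of some $\Delta h_\tau$ along $\kappa$. Choose such an $h_\tau\colon H_\tau\to A$, and write $\kappa^\tau\colon E\to\Delta H_\tau$ for the remaining side of the pullback square.

\begin{thm}\label{thm:general}
Let $\C$ have pullbacks and let $(W,M)$ be a weighted diagram. A cylinder $(K,\kappa)$ with vertex $A$ is a bicolimit if and only if
\begin{enumerate}[(a)]
\item $K$ is tight and $\kappa$ is a Van Kampen cocone; and
\item for each unfolding $E$ and each cocone $e\colon E\to\Delta Y$ there is exactly one pair $(\tau\colon E\to K,\ f\colon H_\tau\to Y)$, with $\tau$ in $\Unf$, such that $e=\Delta f\circ\kappa^\tau$.
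\end{enumerate}
\end{thm}
\begin{proof}
Suppose that $(K,\kappa)$ is a bicolimit. The equivalence $P_A$ sends the identity span to $(K,\kappa)$, up to isomorphism. It therefore induces an equivalence
\[
\Span(\C)(A,A)/\id_A\longrightarrow\Cyl(A)/(K,\kappa).
\]
A span with a 2-cell to the identity is a span $(h,h)$, so the domain is $\C/A$. By Lemma~\ref{lem:cyl} the codomain is $\Unf/K$ and the functor is $\kappa^*$. Now (a) follows from Lemma~\ref{lem:slice}.

It remains to show, assuming (a), that all the $P_Y$ are equivalences if and only if (b) holds. The assignment $\tau\mapsto h_\tau$ extends to a pseudo-inverse of $\kappa^*$. It sends $\rho\colon\tau'\to\tau$ to the unique $H_\rho\colon H_{\tau'}\to H_\tau$ over $A$ with $\Delta H_\rho\circ\kappa^{\tau'}=\kappa^\tau\rho$.

Let $\mathbf D_Y$ be the category of triples $(E,\ \tau\colon E\to K,\ f\colon H_\tau\to Y)$. An arrow $(E',\tau',f')\to(E,\tau,f)$ is a morphism $\rho\colon E'\to E$ with $\tau'=\tau\rho$ and $f'=fH_\rho$. Then $(E,\tau,f)\mapsto(h_\tau,f)$ is an equivalence $\mathbf D_Y\to\Span(\C)(A,Y)$. By Lemma~\ref{lem:cyl}, its composite with $P_Y$ is isomorphic to the functor
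\[
\mathbf D_Y\to\Cyl(Y),\qquad(E,\tau,f)\mapsto(E,\ \Delta f\circ\kappa^\tau).
\]
Both categories are discrete fibrations over $\Unf$, and this functor commutes with the projections. So it is an equivalence if and only if it is bijective on each fibre, which is condition (b).
\end{proof}

Condition (b) says that the $\kappa^\tau$ form a multicolimit of $E$ in the sense of Diers~\cite{Diers}. That is, the category of cocones under $E$ has one connected component for each $\tau\colon E\to K$, and $\kappa^\tau$ is initial in its component. This leads to the main theorem. Connected categories are understood to be non-empty.

\begin{thm}\label{thm:main}
Let $\C$ have pullbacks, and let $(W,M)$ be a weighted diagram such that the category of cocones under each unfolding is connected. This holds if $\C$ has a terminal object, and also if every unfolding has a colimit.

Then a cylinder $(K,\kappa)$ is a bicolimit if and only if $K$ is a terminal unfolding, $K$ is tight, and $\kappa$ is a Van Kampen colimit. In particular, $(W,M)$ has a bicolimit if and only if it has a terminal unfolding that is tight and has a Van Kampen colimit in $\C$.
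\end{thm}
\begin{proof}
A category with a terminal or an initial object is connected, which gives the two sufficient conditions.

Let $(K,\kappa)$ be a bicolimit. By (b) and connectedness, each unfolding $E$ has exactly one morphism $\tau$ to $K$, and $\kappa^\tau$ is a colimit. So $K$ is terminal. Each $\kappa_h$ is isomorphic to some $\kappa^\tau$ and is therefore a colimit. The remaining assertions are (a).

Conversely, the three conditions give (a). They also give (b), since $\tau$ is unique and $\kappa^\tau$ is a colimit.
\end{proof}

\begin{rem}\label{rem:sharp}
The converse direction does not use connectedness, and its three conditions imply that every unfolding has a colimit. So the hypothesis of Theorem~\ref{thm:main} is necessary, as well as sufficient, for a bicolimit to have the stated form.
\end{rem}

By Lemma~\ref{lem:vk}, the theorem of Heindel and Soboci\'nski is a special case of part (i) below. Part (ii) says that $\Gamma F$ has no further bicolimits.

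\begin{cor}\label{cor:graphs}
Let $\C$ have pullbacks and let $F\colon\J\to\C$.
\begin{enumerate}[(i)]
\item For a cocone $\kappa$ under $F$, the pseudo-cocone $\Gamma\kappa$ is a bicolimit if and only if $\kappa$ is a Van Kampen colimit.
\item Suppose that $\C$ has a terminal object, or that every object of $\Cart(F)$ has a colimit. Then $\Gamma F$ has a bicolimit if and only if $F$ has a Van Kampen colimit, and every bicolimit of $\Gamma F$ is isomorphic to one of the form $\Gamma\kappa$.
\end{enumerate}
\end{cor}
\begin{proof}
By Example~\ref{exa:unf}(i), $F$ is the terminal unfolding, and $\Gamma\kappa$ is the cylinder $(F,\kappa)$. For this cylinder, condition (b) of Theorem~\ref{thm:general} says that every $\kappa^\tau$ is a colimit. This gives (i), and (ii) is an instance of Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}\label{cor:topos}
Let $\C$ be locally presentable and locally cartesian closed.
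\begin{enumerate}[(i)]
\item Every weighted diagram in $\Span(\C)$ has a terminal unfolding.
\item For a small category $\J$, every homomorphism $\J\to\Span(\C)$ has a conical bicolimit if and only if all $\J$-colimits in $\C$ are Van Kampen.
\item If $\C$ is a Grothendieck topos, $\Span(\C)$ has all small filtered bicolimits and all small cofiltered bilimits.
\end{enumerate}
\end{cor}
\begin{proof}
By Lemma~\ref{lem:cyl}, $\Unf\cong\Cyl(1)$. This is the $W$-weighted bilimit of the locally presentable categories $\C/M_j$ along the functors $(l_u)_!\,r_u^*$, which preserve colimits. A weighted bilimit of accessible categories and accessible functors is accessible~\cite[Theorem~5.1.6]{MP}, and here colimits exist and are computed componentwise. So $\Unf$ is locally presentable, and it has a terminal object.

For (ii), use (i) and Theorem~\ref{thm:main} in one direction, and Corollary~\ref{cor:graphs}(ii) in the other. Part (iii) follows from (ii), Example~\ref{exa:vk}(ii) and duality.
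\end{proof}

\begin{exa}
\begin{enumerate}[(i)]
\item Consider a graph, as in Example~\ref{exa:unf}(ii). The category of elements of its terminal unfolding is free on the graph that has an edge from each infinite path to its shift. The components of the latter graph are trees exactly when the shift has no periodic point. By Example~\ref{exa:vk}(i), the bicolimit in $\Span(\Set)$ exists if and only if the original graph has no directed cycle. It is then the set of infinite paths modulo having a common tail.
\item Tightness is a real restriction. Let $\C$ have finite limits, and consider the tensor of an object $X$ with the category $\{0\to1\}$. Unfoldings are arrows in $\C/X$, the terminal one is $\id_X$, and only identities are marked. So the tensor exists if and only if every arrow into $X$ is invertible.
\end{enumerate}
\end{exa}

\subsection{Pullbacks alone are not enough}

One might hope that every bicolimit has the form described in Theorem~\ref{thm:main}, at least when the diagram comes from $\C$ and has a cocone there. This is false, so the multicolimits of Theorem~\ref{thm:general} cannot be avoided.

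\begin{prop}\label{prop:cyclic}
There are a category $\C$ with pullbacks and a diagram $F$ in $\C$ with a Van Kampen cocone, such that $\Gamma F$ has a bicolimit $(K,\kappa)$ although neither $F$ nor $K$ has a colimit in $\C$.
\end{prop}
\begin{proof}
Cohomology is taken with coefficients in $\mathbb F_2$. The objects of $\C$ are simplicial sets. An arrow $U\to V$ is a pair $(f,\alpha)$ of a simplicial map $f$ and a class $\alpha\in H^1(U)$, and
\[
(g,\beta)\circ(f,\alpha)=(gf,\ \alpha+f^*\beta).
\]
We regard $\sSet$ as the subcategory of arrows with $\alpha=0$. Given $(g,\beta)\colon V\to Z$ and $(h,\gamma)\colon U\to Z$, each $f$ with $gf=h$ lifts to exactly one arrow over $Z$. Hence the forgetful functor $p\colon\C\to\sSet$ induces equivalences on slices, and so does $[\J,p]$ for any $\J$. It follows that $\C$ has pullbacks, that $p$ preserves and reflects them, and that $\Cart(D)\simeq\Cart(pD)$ for every diagram $D$. In particular, a cocone in $\C$ is a Van Kampen cocone if and only if its image under $p$ is one.

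Let $\Lambda$ be Connes' cyclic category. Define $F\colon\Lambda\to\sSet\subseteq\C$ by letting $F_j$ be the simplicial set underlying the representable cyclic set $\Lambda(-,[j])$. The realisation of $F_j$ is the product of a circle with a simplex. The circle group acts by translation on the first factor, and maps of cyclic sets realise to equivariant maps~\cite{DHK}, \cite[\S7.1]{Loday}. So each $F_u$ is a weak equivalence between homotopy circles, and the non-zero classes $x_j\in H^1(F_j)$ satisfy $F_u^*x_j=x_i$.

In simplicial degree $n$, the diagram $F$ is the representable functor $\Lambda([n],-)$, whose category of elements has an initial object. Apply Example~\ref{exa:vk}(i) in each degree. We find that $U\mapsto F\times U$ is an equivalence $\sSet\to\Cart(F)$, and that $\pr\colon F\times U\to\Delta U$ is a colimit in $\sSet$. Passing to slices shows that each such $\pr$ is a Van Kampen cocone. This applies in particular to $F\to\Delta1$.

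Let $A$ be the discrete simplicial set $\{0,1\}$, and let $\chi\in H^0(A)$ be the characteristic function of $1$. Put
\[
K=F\times A,\qquad\kappa_j=(\pr,\ x_j\times\chi)\colon F_j\times A\to A .
\]
This is a cocone. It is a Van Kampen cocone because $p\kappa$ is one, so condition (a) of Theorem~\ref{thm:general} holds.

For (b) we may take $E=F\times U$. The morphisms $\tau\colon E\to K$ are the maps $F\times t$ with $t\colon U\to A$, and we can choose $h_\tau=t$ and $\kappa^\tau_j=(\pr,\ x_j\times t^*\chi)$. By the K\"unneth formula,
\[
H^1(F_j\times U)=\pr^*H^1(U)\ \oplus\ x_j\times H^0(U),
\]
naturally in $j$. As $\Lambda$ is connected, every cocone $E\to\Delta Y$ has components
\[
(f\circ\pr,\ \pr^*\beta+x_j\times c)
\]
for unique $f\colon U\to Y$, $\beta\in H^1(U)$ and $c\in H^0(U)$. Moreover $c=t^*\chi$ for a unique $t$. So the cocone is $\Delta(f,\beta)\circ\kappa^\tau$ in exactly one way. Hence $(K,\kappa)$ is a bicolimit of $\Gamma F$.

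Taking $U=1$ and $U=A$ shows that the categories of cocones under $F$ and $K$ have two and four components respectively. Neither has an initial object.
\end{proof}

\section{Colimits in the span \texorpdfstring{$\infty$}{infinity}-category}\label{sec:infty}

In this section $\C$ is an $\infty$-category with finite limits, and $\Span_\infty(\C)$ is Barwick's $\infty$-category of spans in $\C$~\cite{Barwick}. It is equivalent to its opposite. For an ordinary category it is $\Span(\C)$ with only the invertible 2-cells. The definitions of Section~\ref{sec:vk} apply unchanged. We write $(-)^\simeq$ for the maximal subgroupoid, which may be large.

We use the following description of diagrams of spans, due to Haugseng, Hebestreit, Linskens and Nuiten~\cite[Theorem~A and its refinement to functor categories]{HHLN}. Let $\J$ be a small $\infty$-category and let $\Tw(\J)$ be its twisted arrow category, oriented so that the source functor $s\colon\Tw(\J)\to\J$ is covariant. An arrow of $\Tw(\J)$ is \emph{backward} if it is invertible on sources, and \emph{forward} if it is invertible on targets. Let $Q_\J$ be the $\infty$-category of functors $\Tw(\J)\to\C$ that preserve pullbacks of forward arrows along backward ones. Then, naturally in $\J$, the $\infty$-category $[\J,\Span_\infty(\C)]$ is equivalent to the $\infty$-category of those spans in $Q_\J$ whose left leg is cartesian at forward arrows and whose right leg is cartesian at backward arrows. These are composed by pointwise pullback.

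Under this equivalence $\Gamma F$ corresponds to $Fs$. The functor $s$ is a cartesian fibration with weakly contractible fibres. So $E\mapsto Es$ identifies $[\J,\C]$ with the $\infty$-category of functors that invert backward arrows.

\begin{defi}
An \emph{unfolding} of $M\in Q_\J$ is a functor $E\colon\J\to\C$ with a transformation $Es\to M$ that is cartesian at forward arrows. Unfoldings form a full subcategory $\Unf$ of the comma $\infty$-category of $E\mapsto Es$ over $M$.
\end{defi}

Every arrow of $\J$ is the image under $s$ of a forward arrow. Hence $\Unf=\Cart(F)$ when $M=Fs$. By pasting of pullbacks we also have $\Unf/K\simeq\Cart(K)$ for every unfolding $K$ of any $M$.

A cocone under $M$ with vertex $Y$ is a span $M\leftarrow N\to\Delta Y$ of the kind described above. The condition on its right leg says that $N$ inverts backward arrows. So, as before, such a cocone is an unfolding $E$ together with a cocone $E\to\Delta Y$.

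\begin{lem}\label{lem:core}
A cocone $(K,\kappa)$ under $M$ with vertex $A$ is a colimit in $\Span_\infty(\C)$ if and only if $\kappa^*\colon(\C/A)^\simeq\to\Unf^\simeq$ is an equivalence and every $\kappa_h$ is a colimit in $\C$.
\end{lem}
\begin{proof}
Composition with $(K,\kappa)$ fits into a commutative square
\[
\xymatrix@R=18pt{
\Map_{\Span_\infty(\C)}(A,Y)\ar[r]\ar[d]&\Map(M,\Delta Y)\ar[d]\\
(\C/A)^\simeq\ar[r]_{\kappa^*}&\Unf^\simeq}
\]
whose vertical maps forget the right leg. The induced map on the fibre over $h\colon H\to A$ is the map $\Map_\C(H,Y)\to\Map(\kappa^*h,\Delta Y)$ given by $\kappa_h$. For $Y=1$ the vertical maps are equivalences, so the first condition is necessary. Given that condition, the top map is an equivalence if and only if all the maps on fibres are.
\end{proof}

\begin{thm}\label{thm:infty}
For a presentable $\infty$-category $\C$ the following are equivalent:
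\begin{enumerate}[(i)]
\item $\C$ is an $\infty$-topos;
\item $\Span_\infty(\C)$ has all small colimits;
\item $\Span_\infty(\C)$ has all small limits.
\end{enumerate}
In that case every small diagram of spans has a terminal unfolding, and its colimit is the colimit of that unfolding in $\C$.
\end{thm}
\begin{proof}
Conditions (ii) and (iii) are equivalent by self-duality.

(i)$\Rightarrow$(ii). Let $M\in Q_\J$. The comma $\infty$-category that contains $\Unf$ is the slice of $[\J,\C]$ over the right Kan extension of $M$ along $s$, so it is presentable. Each forward arrow $a\to b$ gives a natural transformation
\[
E(sa)\longrightarrow M(a)\times_{M(b)}E(sb)
\]
between functors from this slice to $\C/M(a)$. Both functors preserve colimits, because colimits in $\C$ are stable under pullback. The unfoldings are the objects at which this small set of transformations is invertible. Thus $\Unf$ is a limit of presentable $\infty$-categories along colimit-preserving functors, and it is presentable by~\cite[Proposition~5.5.3.13]{HTT}.

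Let $T$ be its terminal object and let $\kappa\colon T\to\Delta A$ be the colimit in $\C$. All small colimits in an $\infty$-topos are Van Kampen~\cite[Theorem~6.1.3.9, Proposition~6.1.3.10]{HTT}. So $\kappa^*\colon\C/A\to\Cart(T)\simeq\Unf$ is an equivalence and every $\kappa_h$ is a colimit. By Lemma~\ref{lem:core}, $(T,\kappa)$ is a colimit of $M$.

(ii)$\Rightarrow$(i). By Giraud's theorem~\cite[Theorem~6.1.0.6]{HTT}, it suffices to show that colimits in $\C$ are stable under pullback, that coproducts are disjoint, and that groupoid objects are effective. For a small diagram $F$ in $\C$, let $(K,\kappa)$ be a colimit of $\Gamma F$, with vertex $A$. Write $R$ for $\kappa^*\colon\C/A\to\Cart(F)$. By Lemma~\ref{lem:core}, $R$ is an equivalence on maximal subgroupoids, and the colimit of $Rh$ is the domain of $h$, naturally in $h$.

\emph{Stability.} We have $F\simeq Rb$ for some $b\colon B\to A$. Then $\kappa_b$ is the colimit of $F$, and its pullback along any $g\colon H\to B$ is the colimit $\kappa_{bg}$. So colimits in $\C$ are stable under pullback. In particular the initial object $0$ is strict.

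\emph{A comparison of products.} Let $\mathbf V\subseteq\Cart(F)$ be the full subcategory of diagrams whose colimit is Van Kampen. By passing to slices, any object with an arrow to an object of $\mathbf V$ lies in $\mathbf V$. So $\mathbf V$ is closed under binary products. We claim:
\begin{itemize}
\item[$(*)$] the functor $\colim\colon\mathbf V\to\C$ lifts to a functor $G\colon\mathbf V\to\C/A$ that preserves binary products.
\end{itemize}
Suppose that $Rh'\in\mathbf V$. The functor $(\C/A)/h'\to\Cart(F)/Rh'$ induced by $R$ is $(\kappa_{h'})^*$, which is an equivalence. So both horizontal maps in the square
\[
\xymatrix@R=16pt{
((\C/A)/h')^\simeq\ar[r]\ar[d]&(\Cart(F)/Rh')^\simeq\ar[d]\\
(\C/A)^\simeq\ar[r]&\Cart(F)^\simeq}
\]
are equivalences. Comparing fibres gives $\Map(h,h')\simeq\Map(Rh,Rh')$ for every $h$. Hence $R$ restricts to an equivalence $R^{-1}\mathbf V\to\mathbf V$. Its inverse $G$ lifts $\colim$, and it satisfies $\Map(h,GE)\simeq\Map(Rh,E)$ for all $h\in\C/A$ and $E\in\mathbf V$. This proves $(*)$.

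\emph{Disjointness.} Let $F$ be a pair of objects $(X_1,X_2)$. As $0$ is strict, the pairs $(X_1,0)$ and $(0,X_2)$ lie in $\mathbf V$, and their product is $(0,0)$. By $(*)$ there are arrows $X_1\to A\leftarrow X_2$ with pullback $0$. They factor through $X_1+X_2$. So $X_1\times_{X_1+X_2}X_2$ maps to $0$, and is therefore initial.

\emph{Effectivity.} Let $F$ be a groupoid object, and let $E^n$ be the simplicial object $[m]\mapsto F([n]\star[m])$, where $\star$ is the ordinal sum. The groupoid condition implies that $E^n\to F$ is cartesian, and that the vertices of $[n]$ exhibit $E^n$ as the $(n+1)$-fold power of $E^0$ in $\Cart(F)$. The augmentation $E^n\to\Delta F_n$ is natural in $[n]$ and admits extra degeneracies. So it is a colimit that is preserved by every functor~\cite[Lemma~6.1.3.16]{HTT}. In particular the functor $X\mapsto\C/X$ takes it to a limit, which means that $\C/F_n\to\Cart(E^n)$ is an equivalence. With stability, this gives $E^n\in\mathbf V$.

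By $(*)$, $F\simeq\colim E^\bullet$ is now the \v Cech nerve of an arrow $F_0\to A$. Let $B=\colim F$. By stability, $B\times_AF_0$ is the colimit of the \v Cech nerve of the split epimorphism $F_0\times_AF_0\to F_0$. Hence $B\times_AF_0\simeq F_0$, and so
\[
F_0\times_BF_0\simeq F_0\times_B(B\times_AF_0)\simeq F_0\times_AF_0\simeq F_1 .
\]
Thus $F$ is effective.
\end{proof}

In particular, the $\infty$-category of spans of spaces is complete and cocomplete.

\subsection{Invertible 2-cells are not enough}

The proof of (ii)$\Rightarrow$(i) does not go through an analogue of Theorem~\ref{thm:main} for individual colimits in $\Span_\infty(\C)$. The reason is that this analogue is false, even for ordinary categories.

\begin{prop}
There are a category $\C$ with finite limits and a diagram $F$ in $\C$ such that $\Gamma F$ has a colimit in $\Span_\infty(\C)$, although $F$ has no Van Kampen colimit.
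\end{prop}
\begin{proof}
Let $P$ be the set of pairs $(G,V)$, where $G$ is a finite set of undirected edges on the vertex set $\mathbb N$ and $V$ is a finite union of components of $G$. Order $P$ by reverse inclusion. It has finite meets, so the category $\C=\Fam(P)$ of set-indexed families in $P$ has finite limits.

Let $\J$ be the poset of non-empty finite sets $a\subseteq\mathbb N$ under reverse inclusion. With $G_a$ the complete graph on $a$, put $F_a=(G_a,\emptyset)$ and $F'_a=(G_a,a)$. As $\J$ is cofiltered, it is simply connected. Hence $\Cart(F)\simeq\Fam(Q)$, where $Q$ is the poset of sequences $q_j=(G_j,V_j)$ in $P$ such that
\[
q_i\wedge F_{\{i,j\}}=q_j\wedge F_{\{i,j\}}\qquad\text{for all }i,j\in\mathbb N .
\]

We determine these sequences. The graphs $G_i$ and $G_j$ can differ only in the edge $\{i,j\}$. Comparing both with a third shows that all $G_j$ are equal, say to $G$. Write $[j]$ for the component of $j$ in $G$. For a component $c$, the truth of $c\subseteq V_j$ is the same for all $j\notin c$. Let $V$ be the union of those $c$ for which it is true. Then $V_j$ agrees with $V$ outside $[j]$, so $V$ is finite. The displayed equation also says that $V_i$ meets $[i]\cup[j]$ if and only if $V_j$ does. Taking $i\notin V$, this gives $[j]\subseteq V_j$ for $j\in V$. It also shows that the truth of $[j]\subseteq V_j$ is the same for all $j\notin V$.

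So either $V_j=V$ for all $j$, or $V_j=V\cup[j]$ for all $j$. In other words, $Q$ consists of the diagrams $F\wedge p$ and $F'\wedge p$ for $p\in P$. These are all distinct, and both $F\wedge p$ and $F'\wedge p$ have join $p$.

Let $K$ be the family $(F,F')$ and let $\kappa$ be its evident cocone to the family $(\top,\top)$. Then $\kappa^*\colon\Fam(P+P)\to\Fam(Q)$ is induced by a monotone bijection, so it is an equivalence on maximal subgroupoids. Every $\kappa_h$ is a colimit, by the computation of joins. By Lemma~\ref{lem:core}, $(K,\kappa)$ is a colimit in $\Span_\infty(\C)$. But $F'$ is not a pullback of the colimit $F\to\Delta\top$, so that colimit is not Van Kampen.
\end{proof}

\section{Conclusion, related work and future work}\label{sec:concl}

We have characterised the weighted bicolimits of spans over any category with pullbacks. In the presence of a terminal object they are the Van Kampen colimits of tight terminal unfoldings. The theorem of Heindel and Soboci\'nski~\cite{HS} is the case in which the diagram is its own terminal unfolding and the cocone is given in $\C$.

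Several particular cases and related results were known. Lindner~\cite{Lindner} showed that well-behaved coproducts are preserved by the passage to spans. Lack, Walters and Wood~\cite[\S6]{LWW} proved that spans over a finitely complete category have finite coproducts exactly when the category is extensive; this is Corollary~\ref{cor:graphs}(ii) for finite discrete $\J$. Milius~\cite{Milius} showed that relations between sets lack colimits of $\omega$-chains, in contrast with Corollary~\ref{cor:topos}(iii). K\"onig and Wolter~\cite{KW} gave a combinatorial test for the Van Kampen property in presheaf toposes.

For $\infty$-categories, Harpaz~\cite{Harpaz} proved that spans of $n$-finite spaces have colimits indexed by $n$-finite spaces, computed as in spaces. Barkan and Steinebrunner~\cite{BS} proved that free commutative monoids in spaces are closed under finite limits and retracts. These monoids form the $\infty$-category of spans of spaces whose left legs have finite sets as fibres, so their result is a close relative of Theorem~\ref{thm:infty}.

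The idea of building a bilimit of correspondences from a terminal object is due to Meyer~\cite{Meyer}, with existence proved by Ko and Meyer~\cite{KM}. They construct bilimits of diagrams of \'etale groupoid correspondences from a universal action on a space. Terminal unfoldings are the counterpart of universal actions for spans in an arbitrary category.

We have treated only conical colimits for $\infty$-categories. Weighted colimits in the $(\infty,2)$-category of spans remain to be described, and we expect Theorem~\ref{thm:general} to extend to them. A second direction is to restrict the left legs of spans to a class of arrows, as is done for partial maps.

\end{document}
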